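\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The spherical Ptolemy inequality]{The spherical Ptolemy inequality \\ and $\CAT(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ptolemy inequality, $\PT_\kappa$ space, $\CAT(\kappa)$ space, approximate midpoint, covering dimension}
\subjclass[2020]{Primary 53C23; Secondary 51F99}

\begin{abstract}
For every real number $\kappa$, the quadrilaterals in a $\CAT(\kappa)$ space satisfy a version of Ptolemy's inequality, called the $\PT_\kappa$ condition.
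Xu (2026) proved converses of this fact for $\kappa\leq 0$.
In this paper, we treat the case $\kappa>0$.
We prove that a complete finite-dimensional geodesic space is $\CAT(\kappa)$ if and only if it is $\PT_\kappa$, and that the same holds in any dimension when approximate midpoints converge.
The main step is a sharp median comparison for a single pair of points with convergent approximate midpoints.
This comparison is new for $\kappa=0$ as well, where it replaces Xu's constant $1/1025$ by the optimal constant $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

The problem of deciding when Ptolemy's inequality forces a curvature bound goes back to Schoenberg \cite{S}, who showed that a normed space satisfying it is an inner product space.
Every $\CAT(0)$ space satisfies the inequality.
The converse holds for complete Riemannian manifolds \cite{BFW}, but Foertsch, Lytchak and Schroeder \cite{FLS} showed that it fails for general geodesic spaces.
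Recently Xu \cite{X} determined when the converse holds, and proved it without restriction for the hyperbolic version of the inequality.
This answered questions in \cite{FS} and \cite{MS}.
The corresponding problem for the spherical version is not covered by these results.
In this paper, we solve it for finite-dimensional spaces, and give a necessary and sufficient condition for general spaces.

Let $\kappa\in\mathbb{R}$.
We write $M_\kappa^2$ for the model plane of curvature $\kappa$, and $D_\kappa$ for its diameter, which is $\pi/\sqrt{\kappa}$ if $\kappa>0$ and $\infty$ otherwise.
Distances in all spaces are denoted by $d$.
Set
\begin{equation*}
\sigma(t)=
\begin{cases}
\frac{2}{\sqrt{\kappa}}\sin\frac{\sqrt{\kappa}\,t}{2} &\textrm{if }\kappa>0,\\
t &\textrm{if }\kappa=0,\\
\frac{2}{\sqrt{-\kappa}}\sinh\frac{\sqrt{-\kappa}\,t}{2} &\textrm{if }\kappa<0,
\end{cases}
\qquad
c(t)=1-\frac{\kappa}{2}\sigma(t)^2,
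\end{equation*}
and $s(x,y)=\sigma(d(x,y))$.
For $\kappa=1$, we have $c(t)=\cos t$, and $s$ is the chordal distance on the unit sphere.

\begin{definition}\label{PT-def}
A metric space $X$ is a {\em $\PT_\kappa$ space} if
\begin{equation}\label{PT-ineq}
s(x_1,x_3)s(x_2,x_4)\leq s(x_1,x_2)s(x_3,x_4)+s(x_2,x_3)s(x_4,x_1)
\end{equation}
for every quadruple $(x_1,x_2,x_3,x_4)$ in $X$ with
\begin{equation*}
d(x_1,x_2)+d(x_2,x_3)+d(x_3,x_4)+d(x_4,x_1)<2D_\kappa .
\end{equation*}
\end{definition}

The sphere is $\PT_1$ (see \cite{V}), and more generally every $\CAT(\kappa)$ space is $\PT_\kappa$ (see \cite{MS}, \cite{GM} and Proposition \ref{easy-prop}).
We call $X$ {\em $D_\kappa$-geodesic} if any two points at distance less than $D_\kappa$ are joined by a geodesic.

\begin{definition}[\cite{X}]\label{stable-def}
Let $X$ be $D_\kappa$-geodesic, and let $a,b\in X$ satisfy $d(a,b)<D_\kappa$.
For $\delta>0$, set
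\begin{equation*}
M_\delta(a,b)=\left\{x\in X \;\middle|\; \max\{d(a,x),d(b,x)\}<\tfrac12 d(a,b)+\delta\right\},
\end{equation*}
and let $W(a,b)=\lim_{\delta\to0}\diam M_\delta(a,b)$.
The pair $(a,b)$ is {\em stable} if $W(a,b)=0$, and {\em unstable} otherwise.
\end{definition}

The known results for $\kappa\leq0$ read as follows.
Throughout, dimension means covering dimension.

\begin{theorem}[Xu {\cite[Theorems 1.1--1.3]{X}}]\label{Xu-th}
Let $X$ be a geodesic space.
\begin{enumerate}
\item[$(1)$] If $\kappa<0$ and $X$ is $\PT_\kappa$, then $X$ is $\CAT(\kappa)$.
\item[$(2)$] If $X$ is $\PT_0$, then it is $\CAT(0)$ if and only if all pairs in $X$ are stable. This is the case when $X$ is locally compact.
\item[$(3)$] If $X$ is complete and $\PT_0$, and all compact subsets of $X$ are finite-dimensional, then $X$ is $\CAT(0)$.
\end{enumerate}
\end{theorem}

Our main results are the next two theorems, which remove the restriction on the sign of $\kappa$.

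\begin{theorem}\label{dimension-th}
Let $\kappa\in\mathbb{R}$.
Let $X$ be a complete $D_\kappa$-geodesic space all of whose compact subsets are finite-dimensional.
Then $X$ is $\CAT(\kappa)$ if and only if it is $\PT_\kappa$.
\end{theorem}

\begin{theorem}\label{stable-th}
Let $\kappa\in\mathbb{R}$, and let $X$ be a $D_\kappa$-geodesic space.
Then the following conditions $(1)$ and $(2)$ are equivalent.
If $X$ is complete, they are also equivalent to $(3)$.
\begin{enumerate}
\item[$(1)$] $X$ is $\CAT(\kappa)$.
\item[$(2)$] $X$ is $\PT_\kappa$, and every pair at distance less than $D_\kappa$ is stable.
\item[$(3)$] $X$ is $\PT_\kappa$, and every point has an open neighborhood $U$ such that the stable pairs are dense in $U\times U$.
\end{enumerate}
\end{theorem}

Note that Theorem \ref{dimension-th} assumes neither uniqueness nor extendability of geodesics.

\subsection{Proper spaces}
In a proper space, a pair is stable exactly when it has a unique midpoint.
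Theorem \ref{stable-th} therefore has the following consequence.

\begin{corollary}\label{proper-coro}
Let $X$ be a proper $D_\kappa$-geodesic $\PT_\kappa$ space.
If geodesics in $X$ are locally unique, or if they do not branch, then $X$ is $\CAT(\kappa)$.
\end{corollary}

For $\kappa=0$, properness alone implies uniqueness of geodesics \cite[Theorem 1.2]{FLS}.
The proof of this fact depends on exact equalities, which acquire error terms when $\kappa>0$.
We do not know whether the last hypothesis in Corollary \ref{proper-coro} can be omitted for $\kappa>0$.
By Theorem \ref{dimension-th}, a counterexample would have to be infinite-dimensional.

\subsection{Comparison for a single pair}
Both main theorems rest on the following statement, in which only one pair is involved.

\begin{theorem}\label{pair-th}
Let $\kappa\in\mathbb{R}$, and let $X$ be a $D_\kappa$-geodesic $\PT_\kappa$ space.
Suppose $a,b,p\in X$ satisfy
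\begin{equation*}
L=d(a,b)>0,\qquad P=d(a,b)+d(b,p)+d(p,a)<2D_\kappa ,
\end{equation*}
and let $m$ be a midpoint of $a$ and $b$.
Let $\bar a,\bar b,\bar p$ be the vertices of a comparison triangle in $M_\kappa^2$, and let $\bar m$ be the midpoint of $[\bar a,\bar b]$.
\begin{enumerate}
\item[$(1)$] If $(a,b)$ is stable, then $d(m,p)\leq d(\bar m,\bar p)$.
\item[$(2)$] If $\kappa\geq0$ and $\kappa P^2\leq1$, then, whether or not $(a,b)$ is stable,
\begin{equation*}
s(m,p)^{2/3}\leq s(\bar m,\bar p)^{2/3}+\frac{W(a,b)^{2/3}}{c(L/2)^{1/3}} .
\end{equation*}
\end{enumerate}
\end{theorem}

For $\kappa=0$, assertion $(1)$ says that
\begin{equation*}
\tfrac12 d(p,a)^2+\tfrac12 d(p,b)^2\geq\tfrac14 d(a,b)^2+\lambda\, d(p,m)^2
\end{equation*}
holds with $\lambda=1$, which is optimal.
Xu \cite[Proposition 2.2]{X} proved this inequality with $\lambda=1/1025$.
To reach the $\CAT(0)$ condition, Xu then used the stability of other pairs in a bootstrap argument.
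Theorem \ref{pair-th} makes the bootstrap unnecessary.

\subsection{Outline of the proof of Theorem \ref{pair-th}}
From \cite[Proposition 2.2]{X} we take the idea of moving an extremal point $p$ toward both $a$ and $b$.
What is new is a choice of the extremal problem and of the two moves for which nothing is lost.

We push $\bar m$ slightly to the far side of the line through $\bar a$ and $\bar b$, obtaining a point $\bar z$, and we maximize the ratio $s(m,p)/s(\bar z,\bar p)$.
We then choose $x\in[\bar a,\bar p]$ and $y\in[\bar b,\bar p]$ so that both $(\bar z,x,\bar p,y)$ and $(\bar a,x,y,\bar b)$ lie on circles.
Ptolemy's inequality is an equality for both quadruples.
This cancels all first-order terms, and the Cauchy--Schwarz inequality takes care of the rest.
It follows that the maximum propagates to a degenerate position, where it can be estimated directly.

\subsection{Organization of the paper}
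Section \ref{preliminaries-sec} collects formulas in $M_\kappa^2$ and elementary facts about $\PT_\kappa$ and $\CAT(\kappa)$ spaces.
In Section \ref{six-sec}, we construct the two circles and prove a lemma on six points.
Theorem \ref{pair-th} is proved in Section \ref{pair-sec}, and Theorem \ref{stable-th} and Corollary \ref{proper-coro} in Section \ref{stable-sec}.
In Section \ref{small-sec}, we study $\PT_1$ spaces at small scales.
Section \ref{dimension-sec} contains the proof of Theorem \ref{dimension-th}, which is the only place where Theorem \ref{Xu-th} is used.

\section{Preliminaries}\label{preliminaries-sec}

In this section, we record the facts that will be used later.
Our general reference for $\CAT(\kappa)$ spaces is \cite{BH}.

\subsection{The geometry of $M_\kappa^2$}
The function $\sigma$ is strictly increasing up to $D_\kappa$, and $c(t)>0$ for $|t|<D_\kappa/2$.
We have
\begin{equation}\label{double-eq}
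\sigma(2t)=2\sigma(t)c(t/2),\qquad \sigma(2t)^2=2\sigma(t)^2(1+c(t)).
\end{equation}
If $\kappa\geq0$, then $\sigma$ is concave and $1$-Lipschitz up to $D_\kappa$, so $s$ is a metric on every set of diameter at most $D_\kappa$.

Suppose $[o,x]$ and $[o,y]$ are segments in $M_\kappa^2$ of lengths $u$ and $v$ that make an angle $\phi$.
The law of cosines takes the form
\begin{equation}\label{cos-eq}
s(x,y)^2=\sigma(u-v)^2+\tfrac12\sigma(2u)\sigma(2v)(1-\cos\phi).
\end{equation}
When $\phi=\pi/2$, this becomes
\begin{equation}\label{right-eq}
s(x,y)^2=\sigma(u)^2+c(u)\sigma(v)^2 .
\end{equation}
If $m$ is the midpoint of a segment $[a,b]$ of length $L$ in $M_\kappa^2$, then every $p\in M_\kappa^2$ satisfies
\begin{equation}\label{median-eq}
2c(L/2)s(m,p)^2=s(a,p)^2+s(b,p)^2-2\sigma(L/2)^2 .
\end{equation}

Given $o\in M_\kappa^2$, the {\em conformal chart centered at $o$} identifies the open ball of radius $D_\kappa$ about $o$ with $\{\zeta\in\mathbb{C}\mid 4+\kappa|\zeta|^2>0\}$ in such a way that $o=0$ and
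\begin{equation*}
s(\zeta,\zeta')=\frac{|\zeta-\zeta'|}{\sqrt{(1+\kappa|\zeta|^2/4)(1+\kappa|\zeta'|^2/4)}} .
\end{equation*}
In this chart, geodesics from $o$ are radial, and all geodesics are arcs of Euclidean circles or lines.
The denominators cancel in \eqref{PT-ineq}.
Thus the classical theorem of Ptolemy gives the following fact.

\begin{proposition}\label{model-prop}
Every quadruple in $M_\kappa^2$ satisfies \eqref{PT-ineq}.
Equality holds if, in some conformal chart, the four points lie on a Euclidean circle in the given cyclic order.
\end{proposition}

\subsection{$\PT_\kappa$ spaces}
We say that $z$ lies {\em between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$.
Suppose this holds in a $\PT_\kappa$ space, and suppose the triangle with vertices $q,x,y$ has perimeter less than $2D_\kappa$.
Then \eqref{PT-ineq} for $(q,x,z,y)$ reads
\begin{equation}\label{convex-ineq}
s(q,z)s(x,y)\leq s(z,y)s(q,x)+s(x,z)s(q,y).
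\end{equation}

\begin{lemma}\label{decrease-lemma}
Let $a,b,p$ be points of a $\PT_\kappa$ space, and set $L=d(a,b)$, $u=d(a,p)$, $v=d(b,p)$.
Assume that $L<u+v<2D_\kappa-L$.
If $p'\neq p$ lies between $a$ and $p$, then $d(a,p')+d(b,p')<u+v$.
\end{lemma}

\begin{proof}
Let $t=d(p,p')>0$.
If the conclusion fails, then $d(b,p')=v+t$, and \eqref{convex-ineq} gives
\begin{equation*}
\sigma(t)\sigma(L)\geq\sigma(u)\sigma(v+t)-\sigma(u-t)\sigma(v)=\sigma(t)\sigma(u+v).
\end{equation*}
This is impossible, because the hypothesis implies $\sigma(L)<\sigma(u+v)$.
\end{proof}

\subsection{$\CAT(\kappa)$ spaces}
A $D_\kappa$-geodesic space is {\em $\CAT(\kappa)$} if, in every geodesic triangle of perimeter less than $2D_\kappa$, the distance from a vertex to any point of the opposite side is at most the corresponding distance in the comparison triangle (see \cite[Proposition II.1.7]{BH}).
The next two propositions are standard.

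\begin{proposition}\label{easy-prop}
Every $\CAT(\kappa)$ space is $\PT_\kappa$, and all its pairs at distance less than $D_\kappa$ are stable.
\end{proposition}

\begin{proof}
By Reshetnyak's majorization theorem \cite{R}, for each quadrilateral of perimeter less than $2D_\kappa$ there is a quadrilateral in $M_\kappa^2$ with the same side lengths and with diagonals at least as long.
So the first assertion follows from Proposition \ref{model-prop}.
If $m$ is the midpoint of $a$ and $b$, then triangle comparison and \eqref{median-eq} show that the sets $M_\delta(a,b)$ shrink to $m$ as $\delta\to0$.
\end{proof}

\begin{proposition}\label{median-prop}
A $D_\kappa$-geodesic space is $\CAT(\kappa)$ if, in every geodesic triangle of perimeter less than $2D_\kappa$, each median is at most as long as in the comparison triangle.
\end{proposition}

\begin{proof}
Let $\gamma:[0,L]\to X$ be a side of such a triangle, and let $p$ be the opposite vertex.
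Define $F(t)=s(p,\gamma(t))^2-s(\bar p,\bar\gamma(t))^2$, where bars indicate comparison points.
Then $F(0)=F(L)=0$.
The hypothesis and \eqref{median-eq} give
\begin{equation*}
2c(h)F(t)\leq F(t-h)+F(t+h)
\end{equation*}
whenever $t\pm h\in[0,L]$.
The positive function $G(t)=c(t-L/2)$ satisfies the same relation with equality.
If $F/G$ had a positive maximum, the relation would fail at the smallest $t$ where that maximum is attained.
Hence $F\leq0$.
\end{proof}

\section{A lemma on six points}\label{six-sec}

In this section, we prove the inequality that drives the maximum principle.
Fix $\kappa\in\mathbb{R}$, $L\in(0,D_\kappa)$ and $\varepsilon\in(0,D_\kappa/2)$.
Let $[\bar a,\bar b]\subseteq M_\kappa^2$ be a segment of length $L$ with midpoint $\bar m$.
Let $\ell$ be the line (the great circle if $\kappa>0$) containing it, and let $H$ be a closed half-plane bounded by $\ell$.
Let $\bar z\notin H$ be the point such that $[\bar m,\bar z]$ has length $\varepsilon$ and is perpendicular to $\ell$.
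By \eqref{right-eq},
\begin{equation}\label{perp-ineq}
d(o,\bar m)\leq d(o,n)\leq d(o,\bar z)
\end{equation}
for every $n\in[\bar m,\bar z]$ and every $o\in\ell$ with $d(o,\bar m)\leq D_\kappa/2$.

\begin{definition}
A point $\bar p\in H\setminus\ell$ is {\em regular} if $d(\bar p,\bar z)<D_\kappa$ and $[\bar p,\bar z]$ meets the open segment $(\bar a,\bar b)$.
\end{definition}

For a regular point $\bar p$, applying \eqref{perp-ineq} to the point where $[\bar p,\bar z]$ crosses $\ell$ yields
\begin{equation}\label{regular-ineq}
d(\bar p,n)\leq d(\bar p,\bar z)\quad\textrm{for every }n\in[\bar m,\bar z].
\end{equation}

\begin{lemma}\label{circles-lemma}
If $\bar p$ is regular, then at least one of the following holds.
\begin{enumerate}
\item[$(\mathrm{A})$] $\bigl(s(\bar p,\bar a)+s(\bar p,\bar b)\bigr)\sigma(L/2)\leq s(\bar p,\bar z)\sigma(L)$.
\item[$(\mathrm{B})$] There exist $x\in[\bar a,\bar p)$ and $y\in[\bar b,\bar p)$ such that
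\begin{align}
s(\bar p,\bar z)s(x,y)&=s(\bar p,y)s(\bar z,x)+s(\bar p,x)s(\bar z,y),\label{first-eq}\\
s(\bar a,y)s(\bar b,x)&=\sigma(L)s(x,y)+s(\bar a,x)s(\bar b,y).\label{second-eq}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\zeta$ represent $\bar a,\bar b,\bar z$ in the conformal chart centered at $\bar p$.
By symmetry, we may assume that $|\alpha|\leq|\beta|$.
Write $w^*=w/|w|^2$ for the inversion.
Since $\bar p$ is regular, the direction of $\zeta$ lies strictly between those of $\alpha$ and $\beta$.
Thus
\begin{equation*}
\zeta^*=k_1\alpha^*+k_2\beta^*
\end{equation*}
for some $k_1,k_2>0$.
We distinguish two cases.

\textsc{Case 1}: {\em $k_1+k_2>1$.}
For $\eta\in[0,1]$, set $\xi=\min\{1,\eta|\beta|^2/|\alpha|^2\}$.
As $\eta$ runs from $0$ to $1$, the number $k_1\xi+k_2\eta$ runs from $0$ to $k_1+k_2$.
Choose $\eta\in(0,1)$ for which it equals $1$, and let $x=\xi\alpha$ and $y=\eta\beta$.
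Then $\zeta^*=k_1\xi x^*+k_2\eta y^*$ is an interior point of the Euclidean segment from $x^*$ to $y^*$.
Hence $\zeta,x,0,y$ lie on a circle in this order, which gives \eqref{first-eq}.
If $\xi=1$, then $x=\bar a$, and \eqref{second-eq} is trivial.
If $\xi<1$, then $|x||\alpha|=|y||\beta|$.
Hence $\alpha,x,y,\beta$ lie on a circle in this order, which gives \eqref{second-eq}.

\textsc{Case 2}: {\em $k_1+k_2\leq1$.}
In this case, $\bar z$ lies on or outside the Euclidean circle $\Gamma$ through $0,\alpha,\beta$, whereas $\bar m$ lies inside it.
So $[\bar m,\bar z]$ meets $\Gamma$ at a point $n\notin H$.
Since $\Gamma$ meets $\ell$ only at $\bar a$ and $\bar b$, the points $\bar p,\bar a,n,\bar b$ lie on $\Gamma$ in this order.
By \eqref{regular-ineq}, Proposition \ref{model-prop} and \eqref{perp-ineq},
\begin{align*}
s(\bar p,\bar z)\sigma(L)\geq s(\bar p,n)\sigma(L)
&=s(\bar p,\bar a)s(\bar b,n)+s(\bar p,\bar b)s(\bar a,n)\\
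&\geq\bigl(s(\bar p,\bar a)+s(\bar p,\bar b)\bigr)\sigma(L/2).
\end{align*}
Thus $(\mathrm{A})$ holds.
\end{proof}

When $(\mathrm{B})$ holds, we set
\begin{equation*}
\mu=\frac{s(\bar p,y)s(\bar z,x)}{s(\bar p,\bar z)s(x,y)},\qquad
\nu=\frac{s(\bar p,x)s(\bar z,y)}{s(\bar p,\bar z)s(x,y)},\qquad
\theta=\frac{\sigma(L)s(x,y)}{s(\bar a,y)s(\bar b,x)} .
\end{equation*}
These numbers are positive.
By \eqref{first-eq} and \eqref{second-eq}, we have $\mu+\nu=1$ and $\theta\leq1$.

\begin{lemma}\label{tangent-lemma}
Assume that $(\mathrm{B})$ holds.
If $x\neq\bar a$, then every $q\in H$ with $d(\bar a,q)=d(\bar a,x)$ satisfies
\begin{equation*}
\frac{s(\bar b,q)^2}{s(\bar b,x)^2}\geq1-\theta\mu+\theta\mu\,\frac{s(\bar z,q)^2}{s(\bar z,x)^2}.
\end{equation*}
If $y\neq\bar b$, the same is true with $(\bar a,\bar b,x,\mu)$ replaced by $(\bar b,\bar a,y,\nu)$.
\end{lemma}

\begin{proof}
It suffices to prove the first assertion.
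For $\phi\in[0,\pi]$, let $q_\phi\in H$ be the point with $d(\bar a,q_\phi)=d(\bar a,x)$ and $\angle\bar b\bar aq_\phi=\phi$.
Then $x=q_{\phi_0}$ for some $\phi_0\in(0,\pi)$.

By Proposition \ref{model-prop}, the quadruples $(\bar z,q_\phi,\bar p,y)$ and $(\bar a,q_\phi,y,\bar b)$ satisfy \eqref{PT-ineq} for every $\phi$.
Both inequalities are equalities at $\phi_0$, so in each of them the two sides have the same derivative there.
The function $s(\bar a,q_\phi)$ is constant, and $s(\bar p,q_\phi)$ has a positive minimum at $\phi_0$.
Denoting the derivative at $\phi_0$ by a prime, we obtain
\begin{equation*}
\bigl(\log s(y,q_\phi)\bigr)'=\mu\bigl(\log s(\bar z,q_\phi)\bigr)',\qquad
\bigl(\log s(\bar b,q_\phi)\bigr)'=\theta\bigl(\log s(y,q_\phi)\bigr)' .
\end{equation*}
Therefore, the functions
\begin{equation*}
V=\frac{s(\bar b,q_\phi)^2}{s(\bar b,x)^2},\qquad Z=\frac{s(\bar z,q_\phi)^2}{s(\bar z,x)^2}
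\end{equation*}
satisfy $V=Z=1$ and $V'=\theta\mu Z'$ at $\phi_0$.

Let $\omega=\angle\bar b\bar a\bar z\in(0,\pi)$.
By \eqref{cos-eq}, $V$ is a nonconstant affine function of $\cos\phi$, and $Z$ is a constant plus a positive multiple of
\begin{equation*}
-\cos(\phi+\omega)=-\cos\omega\cos\phi+\sin\omega\sqrt{1-\cos^2\phi}.
\end{equation*}
Thus $Z$ is a concave function of $V$, and its slope at $V=1$ is $1/(\theta\mu)$.
Hence $Z\leq1+(V-1)/(\theta\mu)$, which is the desired inequality.
\end{proof}

Now let $a,b$ be points of a metric space with $d(a,b)=L$, and let $m$ be a midpoint of them.
For a point $p$ with $d(a,p)+d(b,p)+L<2D_\kappa$, let $\bar p$ be the unique point of $H$ with $d(\bar a,\bar p)=d(a,p)$ and $d(\bar b,\bar p)=d(b,p)$.
Define
\begin{equation*}
\rho(p)=\frac{s(m,p)}{s(\bar z,\bar p)} .
\end{equation*}
The space in the following lemma need not be geodesic.

\begin{lemma}\label{six-lemma}
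Let $a,b,m,p$ be as above, and assume that they lie in a $\PT_\kappa$ space and that $\bar p$ is regular.
\begin{enumerate}
\item[$(1)$] If $(\mathrm{A})$ holds, then $\rho(p)\leq1$.
\item[$(2)$] Assume that $(\mathrm{B})$ holds. Suppose $p_a$ lies between $a$ and $p$, and $p_b$ lies between $b$ and $p$, with $d(a,p_a)=d(\bar a,x)$ and $d(b,p_b)=d(\bar b,y)$. Then
\begin{equation*}
\rho(p)\leq\max\{1,\rho(p_a),\rho(p_b)\}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Each quadruple used below is taken in cyclic order from $(a,p_a,p,p_b,b,m)$.
So its perimeter is less than $2D_\kappa$, and \eqref{PT-ineq} applies to it.
Assertion $(1)$ follows from \eqref{PT-ineq} for $(m,a,p,b)$.

To prove $(2)$, let $K=\max\{1,\rho(p_a),\rho(p_b)\}$, and set
\begin{gather*}
A=\frac{s(b,p_a)}{s(\bar b,x)},\qquad
B=\frac{s(a,p_b)}{s(\bar a,y)},\qquad
C=\frac{s(p_a,p_b)}{s(x,y)},\\
R_a=\frac{s(m,p_a)}{Ks(\bar z,x)},\qquad
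R_b=\frac{s(m,p_b)}{Ks(\bar z,y)} .
\end{gather*}
In view of \eqref{first-eq} and \eqref{second-eq}, the inequalities \eqref{PT-ineq} for $(m,p_a,p,p_b)$ and $(a,p_a,p_b,b)$ become
\begin{align}
\rho(p)C&\leq K(\mu R_a+\nu R_b),\label{six-first-ineq}\\
AB&\leq\theta C+1-\theta .\label{six-second-ineq}
\end{align}
We claim that
\begin{equation}\label{six-AB-ineq}
A^2\geq(1-\theta)+\theta\mu R_a^2+\theta\nu,\qquad
B^2\geq(1-\theta)+\theta\mu+\theta\nu R_b^2 .
\end{equation}
If $x\neq\bar a$, the first inequality follows from Lemma \ref{tangent-lemma} with $q=\bar p_a$, because $s(m,p_a)\leq Ks(\bar z,\bar p_a)$.
If $x=\bar a$, it holds because $A=1$ and $R_a=\rho(p_a)/K\leq1$.
The second inequality is symmetric.

By \eqref{six-AB-ineq} and the Cauchy--Schwarz inequality,
\begin{equation*}
AB\geq1-\theta+\theta(\mu R_a+\nu R_b).
\end{equation*}
Together with \eqref{six-second-ineq}, this gives $\mu R_a+\nu R_b\leq C$.
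If $C>0$, then \eqref{six-first-ineq} yields $\rho(p)\leq K$.
If $C=0$, then $R_a=0$, and so $p_a=m$.
In this case, \eqref{regular-ineq} gives
\begin{equation*}
d(m,p)=d(a,p)-L/2\leq d(\bar m,\bar p)\leq d(\bar z,\bar p),
\end{equation*}
and thus $\rho(p)\leq1\leq K$.
\end{proof}

\section{Proof of Theorem \ref{pair-th}}\label{pair-sec}

In this section, we turn Lemma \ref{six-lemma} into a maximum principle and deduce Theorem \ref{pair-th}.
We keep the notation of Section \ref{six-sec}.

\begin{proposition}\label{maximum-prop}
Let $X$ be a $D_\kappa$-geodesic $\PT_\kappa$ space containing $a,b,m$, and let $2L\leq P<2D_\kappa$.
Set
\begin{equation*}
X_P=\{p\in X\mid d(a,p)+d(b,p)+L\leq P\},\qquad K=\sup_{p\in X_P}\rho(p).
\end{equation*}
If $K>1$, then $K=\sigma(r)/s(\bar z,q)$ for some $r\in[0,P/2]$ and some $q\in H$ with $d(\bar m,q)\leq P/2$ that satisfy one of the following conditions.
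\begin{enumerate}
\item[$(\mathrm{i})$] $q\in[\bar a,\bar b]$ and $r\leq d(\bar m,q)+W(a,b)$.
\item[$(\mathrm{ii})$] Some point $o\in\ell\setminus(\bar a,\bar b)$ lies between $q$ and $\bar z$, and $r\leq d(q,o)+d(o,\bar m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the closure of $\{(\bar p,d(m,p))\mid p\in X_P\}$ in $H\times\mathbb{R}$.
Every $(q,r)\in T$ satisfies $d(\bar m,q)\leq P/2$ and $0\leq r\leq P/2$, so $T$ is compact.
The continuous function $\sigma(r)/s(\bar z,q)$ has maximum $K$ on $T$.
Among the maximizers, choose $(q,r)$ for which $d(\bar a,q)+d(\bar b,q)$ is least.
Choose $p_n\in X_P$ with $(\bar p_n,d(m,p_n))\to(q,r)$.

We first show that $q$ is not regular.
Suppose it is.
If $q$ satisfies $(\mathrm{A})$, then \eqref{PT-ineq} for $(m,a,p_n,b)$ gives $K\leq1$ in the limit.
So $q$ satisfies $(\mathrm{B})$ with some points $x$ and $y$.
Choose points on geodesics from $a$ and from $b$ to $p_n$ that divide them in the same ratios as $x$ and $y$ divide $[\bar a,q]$ and $[\bar b,q]$.
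These two points belong to $X_P$.
Along a subsequence, all distances among these two points and $a,b,m,p_n$ converge.
After identifying points at distance zero, we obtain a $\PT_\kappa$ space $\{a,b,m,p,p_a,p_b\}$ as in Lemma \ref{six-lemma}, with $\bar p=q$ and $\rho(p)=K$.

The pairs $(\bar p_a,d(m,p_a))$ and $(\bar p_b,d(m,p_b))$ lie in $T$.
Since $K>1$, Lemma \ref{six-lemma} shows that one of them is again a maximizer.
By Lemma \ref{decrease-lemma}, its sum of distances to $\bar a$ and $\bar b$ is smaller than that of $q$.
This contradicts the choice of $q$.
Thus $q$ is not regular, and two cases remain.

\textsc{Case 1}: {\em $q\in[\bar a,\bar b]$.}
By symmetry, we may assume that $d(\bar a,q)=L/2+w$, where $w=d(\bar m,q)$.
For large $n$, let $p_n'$ lie between $p_n$ and $a$ with $d(p_n,p_n')=w$.
Then $d(a,p_n')\to L/2$ and $d(b,p_n')\leq d(b,p_n)+w\to L/2$.
Hence $\limsup d(m,p_n')\leq W(a,b)$, which gives $(\mathrm{i})$.

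\textsc{Case 2}: {\em $q\notin[\bar a,\bar b]$.}
Since $q$ is not regular, some shortest path from $q$ to $\bar z$ contains a point $o\in\ell\setminus(\bar a,\bar b)$.
(If $q\in\ell$, take $o=q$. If $q$ is antipodal to $\bar z$, take $o=\bar b$.)
One of $\bar a$ and $\bar b$, say $\bar b$, lies between $\bar m$ and $o$.
Therefore,
\begin{equation*}
r\leq d(q,\bar b)+L/2\leq d(q,o)+d(o,\bar b)+L/2=d(q,o)+d(o,\bar m),
\end{equation*}
which gives $(\mathrm{ii})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair-th}]
We apply Proposition \ref{maximum-prop} with the given perimeter $P$.
For every $\varepsilon\in(0,D_\kappa/2)$, it concerns a number $K=K(\varepsilon)$ such that
\begin{equation}\label{K-ineq}
s(m,p)\leq Ks(\bar z,\bar p).
\end{equation}

To prove $(1)$, assume that $W(a,b)=0$, $\varepsilon<L/4$ and $K>1$.
Condition $(\mathrm{i})$ would give $r\leq d(\bar m,q)\leq d(\bar z,q)$ by \eqref{perp-ineq}, and hence $K\leq1$.
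So $(\mathrm{ii})$ holds.
Set $R=d(\bar z,q)$.
Since $L/2\leq d(o,\bar m)\leq d(o,\bar z)+\varepsilon$, we have
\begin{equation*}
L/4\leq R<r\leq P/2,\qquad r-R\leq\varepsilon,\qquad K=\sigma(r)/\sigma(R).
\end{equation*}
It follows that $\limsup_{\varepsilon\to0}K(\varepsilon)\leq1$.
Letting $\varepsilon\to0$ in \eqref{K-ineq} proves $(1)$.

To prove $(2)$, assume that $\kappa\geq0$ and $\kappa P^2\leq1$.
Both $s(\bar m,\bar p)$ and $W(a,b)/\sqrt{c(L/2)}$ are less than $P$, because $W(a,b)\leq L\leq P/2$.
Choose numbers $S$ and $\Omega$ with
\begin{equation*}
s(\bar m,\bar p)<S<P,\qquad W(a,b)/\sqrt{c(L/2)}<\Omega<P,
\end{equation*}
and let $\tau=S^{1/3}\Omega^{2/3}$.
As $\kappa\tau^2<2$, there is $\varepsilon\in(0,D_\kappa/2)$ with $\sigma(\varepsilon)=\tau$.

Suppose that $K>1$.
Both $q$ and $\bar z$ lie in the convex open ball of radius $D_\kappa/2$ about $\bar m$.
So $(\mathrm{ii})$ and \eqref{perp-ineq} would give $r\leq d(q,\bar z)$, which is impossible.
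Thus $(\mathrm{i})$ holds.
With $w=d(\bar m,q)\leq L/2$, the Cauchy--Schwarz inequality and \eqref{right-eq} yield
\begin{align*}
\sigma(r)^2\leq\bigl(\sigma(w)+W(a,b)\bigr)^2
&\leq\bigl(\sigma(w)^2+c(w)\tau^2\bigr)\left(1+\frac{W(a,b)^2}{c(w)\tau^2}\right)\\
&\leq s(\bar z,q)^2\left(1+\frac{\Omega^2}{\tau^2}\right).
\end{align*}
Hence $K^2\leq1+\Omega^2/\tau^2$ in all cases.
Since $s(\bar z,\bar p)\leq S+\tau$, it follows from \eqref{K-ineq} that
\begin{equation*}
s(m,p)\leq(S+\tau)\sqrt{1+\Omega^2/\tau^2}=\bigl(S^{2/3}+\Omega^{2/3}\bigr)^{3/2}.
\end{equation*}
Letting $S$ and $\Omega$ decrease to their lower bounds proves $(2)$.
\end{proof}

\section{Proofs of Theorem \ref{stable-th} and Corollary \ref{proper-coro}}\label{stable-sec}

In this section, we show that an unstable pair gives rise to an open set of shorter unstable pairs, and then prove Theorem \ref{stable-th}.

\begin{lemma}\label{shorter-lemma}
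Let $(a,b)$ be an unstable pair in a $D_\kappa$-geodesic $\PT_\kappa$ space, and let $d(a,b)=2h$.
If $\delta>0$ is small enough, then every pair $x,y\in M_\delta(a,b)$ with $d(x,y)>W(a,b)/2$ is unstable and satisfies
\begin{equation}\label{shorter-ineq}
s(x,y)\leq\frac{s(a,b)}{1+c(h)/2} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $2h+2\delta<D_\kappa$.
Then $C=d(x,y)<2h+2\delta<D_\kappa$.
By \eqref{PT-ineq} for $(a,x,b,y)$, we have $\sigma(2h)s(x,y)\leq2\sigma(h+\delta)^2$.
In view of \eqref{double-eq}, this implies \eqref{shorter-ineq} for small $\delta$.

Suppose that $(x,y)$ is stable, and let $z$ be its midpoint.
Theorem \ref{pair-th} $(1)$ and \eqref{median-eq} give
\begin{equation*}
c(C/2)s(a,z)^2\leq\sigma(h+\delta)^2-\sigma(C/2)^2 .
\end{equation*}
By the definition of $c$, this is equivalent to
\begin{equation*}
c(C/2)\bigl(s(a,z)^2-\sigma(h)^2\bigr)\leq\sigma(h+\delta)^2-\sigma(h)^2-c(h)\sigma(C/2)^2 .
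\end{equation*}
Since $C>W(a,b)/2$, the right-hand side is negative once $\delta$ is small, independently of $x$ and $y$.
Then $d(a,z)<h$, and in the same way $d(b,z)<h$.
This contradicts the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable-th}]
Proposition \ref{easy-prop} shows that $(1)$ implies $(2)$.
Theorem \ref{pair-th} $(1)$ and Proposition \ref{median-prop} show that $(2)$ implies $(1)$.
Clearly $(2)$ implies $(3)$.

Assume that $X$ is complete and $\PT_\kappa$, and that it contains an unstable pair $(a_0,b_0)$.
We apply Lemma \ref{shorter-lemma} repeatedly, each time with $\delta<h$.
This produces unstable pairs $(a_n,b_n)$ and open sets $O_n\subseteq X\times X$ of unstable pairs, such that $(a_{n+1},b_{n+1})\in O_n$ and both points of every pair in $O_n$ lie within $d(a_n,b_n)$ of $a_n$.
By \eqref{shorter-ineq}, the distances $d(a_n,b_n)$ tend to $0$ at least geometrically.
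Hence $(a_n)$ converges to some $o\in X$.
For every neighborhood $U$ of $o$, the set $U\times U$ contains $O_n$ for large $n$.
Thus $(3)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proper-coro}]
A proper space is complete, and in such a space a pair joined by a unique geodesic is stable by compactness.
So local uniqueness of geodesics implies condition $(3)$ of Theorem \ref{stable-th}.
If geodesics do not branch, then $a$ is joined by a unique geodesic to every interior point of a geodesic from $a$ to $b$.
Hence every pair at distance less than $D_\kappa$ is a limit of stable pairs, and $(3)$ holds again.
\end{proof}

\section{$\PT_1$ spaces at small scales}\label{small-sec}

In this section, we assume that $\kappa=1$, and prepare two lemmas for the proof of Theorem \ref{dimension-th}.

Lemma \ref{shorter-lemma} gives no useful lower bound on $W(x,y)$.
The first lemma supplies one.
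The three Ptolemy inequalities in its proof are those used for $\kappa=0$ in \cite[Lemma 2.4]{X}, following \cite[Section 4]{FLS}.
There the parameter $t$ tends to $0$.
Here the curvature errors force us to keep $t$ positive, and Theorem \ref{pair-th} $(2)$ takes the place of the passage to the limit.

\begin{lemma}\label{width-lemma}
There are absolute constants $h_0,A>0$ with the following property.
Let $(a,b)$ be an unstable pair in a $\pi$-geodesic $\PT_1$ space, with $d(a,b)=2h\leq2h_0$.
Then there is an unstable pair $(x,y)$ such that
\begin{equation*}
d(a,x)\leq d(a,b),\qquad d(x,y)\leq\tfrac34d(a,b),\qquad
\frac{W(x,y)}{d(x,y)}\geq\bigl(1-Ah^{1/3}\bigr)\frac{W(a,b)}{d(a,b)} .
\end{equation*}
\end{lemma}

\begin{proof}
All constants implied by the symbol $O$ are absolute, and $h$ is assumed to be small.
Choose $\delta>0$ and $x,y\in M_\delta(a,b)$ such that $C=d(x,y)$ satisfies
\begin{equation*}
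(1-h)W(a,b)\leq C\leq\tfrac32h,\qquad\delta\leq hC^2 .
\end{equation*}
This is possible by the definition of $W(a,b)$ and \eqref{shorter-ineq}.
Set $t=C^2$.
The distances from $x$ and $y$ to $a$ and $b$ are all $h+O(ht)$.
Let $x'$ lie between $x$ and $b$ with $d(x,x')=t$, and let $C'=d(x',y)=C+O(t)$.
Let $z$ be a midpoint of $x$ and $y$, and let $z'$ be a midpoint of $x'$ and $y$.

By \eqref{convex-ineq}, \eqref{double-eq} and the concavity of $\sigma$,
\begin{equation*}
d(a,z)\leq h+O(ht),\qquad d(b,z')\leq h-t/2+O(ht).
\end{equation*}
The triangle inequality then gives $d(b,z)\geq h-O(ht)$ and $d(a,z')\geq h+t/2-O(ht)$.
Consequently,
\begin{equation}\label{ratios-ineq}
\frac{s(a,z')}{\sigma(h)}\geq1+\frac{t}{2h}-O(t),\quad
\frac{s(b,z)}{\sigma(h)}\geq1-O(t),\quad
\frac{s(b,x')}{\sigma(h)}\leq1-\frac th+O(t).
\end{equation}
On the set $\{x,x',y,z,z'\}$, we have $s=(1+O(t))d$.
So \eqref{ratios-ineq} and the inequalities \eqref{PT-ineq} for $(a,x,z',y)$ and $(b,x',z,y)$ imply
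\begin{align*}
C\left(1+\frac{t}{2h}\right)&\leq d(x,z')+\frac{C'}{2}+O(Ct),\\
C'&\leq d(x',z)+\frac C2\left(1-\frac th\right)+O(Ct).
\end{align*}
Define
\begin{equation*}
e_1=d(x,z')+\frac{C'}{2}-C,\qquad e_2=d(x',z)+\frac C2-C',\qquad k=\frac{C(e_1+e_2)}{2t} .
\end{equation*}
The triangle inequality gives $0\leq e_1,e_2\leq2t$.
The two preceding estimates give $e_1,e_2\geq Ct/(2h)-O(Ct)$, and therefore
\begin{equation}\label{k-ineq}
k\geq\bigl(1-O(h)\bigr)\frac{C^2}{2h} .
\end{equation}
In particular, $t=O(hk)$.

Next, \eqref{PT-ineq} for $(x,x',z',z)$ yields
\begin{equation*}
t\,d(z,z')\geq d(x,z')d(x',z)-\frac{CC'}{4}-O(t^2)=\frac C2(e_1+e_2)-O(t^2).
\end{equation*}
Hence $s(z,z')\geq(1-O(h))k$.

On the other hand, let $S$ be the value of $\sigma$ at the length of the median from $z'$ in a comparison triangle for $x,y,z'$.
The distances from $z'$ to $x$ and $y$ are both $C/2+O(t)$, and their sum is $C+e_1$.
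So \eqref{median-eq} gives
\begin{equation*}
S^2=O(Ce_1+t^2)=O(kt+t^2)=O(hk^2).
\end{equation*}
We apply Theorem \ref{pair-th} $(2)$ to the pair $(x,y)$, its midpoint $z$ and the point $z'$.
It follows that
\begin{equation*}
\frac{W(x,y)^{2/3}}{\cos(C/2)^{1/3}}\geq s(z,z')^{2/3}-S^{2/3}\geq\bigl(1-O(h^{1/3})\bigr)k^{2/3}.
\end{equation*}
Combining this with \eqref{k-ineq}, we obtain
\begin{equation*}
\frac{W(x,y)}{C}\geq\bigl(1-O(h^{1/3})\bigr)\frac{C}{2h}\geq\bigl(1-O(h^{1/3})\bigr)\frac{W(a,b)}{2h},
\end{equation*}
as required.
\end{proof}

The second lemma spans continuous simplices on small finite sets.
It does not require a continuous choice of geodesics.
We write $\Delta_N$ for the simplex of probability vectors $\lambda=(\lambda_1,\ldots,\lambda_N)$.

\begin{lemma}\label{simplex-lemma}
For every positive integer $N$, there is $r_N>0$ with the following property.
Let $X$ be a complete $\pi$-geodesic $\PT_1$ space, and let $x_1,\ldots,x_N\in X$ have mutual distances at most $r_N$.
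Then there is a continuous map $\Phi:\Delta_N\to X$ such that
\begin{equation*}
d(\Phi(\lambda),x_i)\leq2\diam\{x_j\mid\lambda_j>0\}
\end{equation*}
whenever $\lambda_i>0$.
\end{lemma}

\begin{proof}
All points considered below lie in a small ball about $x_1$.
On this ball, $s$ is a metric, $s\leq d\leq\frac43s$, and \eqref{convex-ineq} applies.
If $\gamma:[0,1]\to X$ is a constant-speed geodesic of length $l$ in the ball, then \eqref{convex-ineq} gives
\begin{equation*}
s(q,\gamma(t))\leq(1+l^2)\bigl((1-t)s(q,\gamma(0))+t\,s(q,\gamma(1))\bigr).
\end{equation*}
Let $y_1,\ldots,y_k$ be points whose diameter with respect to $s$ is at most a small number $r$, where $k\leq N$.
Start at $y_1$, and for $i=2,\ldots,k$ move the fraction $1/i$ of the way along a geodesic to $y_i$.
We call the final point $g$ an {\em average} of $y_1,\ldots,y_k$.
For a constant $B$ depending only on $N$, the whole construction stays within distance $Br$ of $y_1$, and
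\begin{equation}\label{average-ineq}
s(q,g)\leq\frac{1+Br^2}{k}\sum_{i=1}^ks(q,y_i)
\end{equation}
for every $q$ in the ball.

We define $\Phi$ on the vertices of the successive barycentric subdivisions of $\Delta_N$.
The vertices of $\Delta_N$ are sent to $x_1,\ldots,x_N$.
At each step, the barycenter of a face is sent to an average of the images of the vertices of that face.
Let $\delta_j$ be the largest $s$-distance between the images of adjacent vertices in the $j$th subdivision.

Adjacent vertices in the next subdivision are barycenters of nested faces.
We apply \eqref{average-ineq} to both of them.
In the resulting double sum, at least a fraction $1/N$ of the terms vanish.
Hence
\begin{equation*}
\delta_{j+1}\leq(1+B\delta_j^2)^2\left(1-\frac1N\right)\delta_j .
\end{equation*}
If $r_N$ is small, induction shows that $\delta_{j+1}\leq(1-\frac{1}{2N})\delta_j$, that the construction stays in the ball, and that $\prod_j(1+B\delta_j^2)\leq3/2$.

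Let $F$ be a face of the $j$th subdivision, let $v$ be a vertex of $F$, and let $\lambda\in F$ be a vertex of a later subdivision.
Repeated use of \eqref{average-ineq} with $q=\Phi(v)$ gives
\begin{equation}\label{face-ineq}
s(\Phi(v),\Phi(\lambda))\leq\tfrac32\max_{v'}s(\Phi(v),\Phi(v'))\leq\tfrac32\delta_j ,
\end{equation}
where $v'$ ranges over the vertices of $F$.
Any two sufficiently close points of $\Delta_N$ lie in faces of the $j$th subdivision that share a vertex.
So \eqref{face-ineq} shows that $\Phi$ is uniformly continuous.
Since $X$ is complete, $\Phi$ extends continuously to $\Delta_N$.
The required estimate follows from \eqref{face-ineq} with $j=0$.
\end{proof}

\section{Proof of Theorem \ref{dimension-th}}\label{dimension-sec}

In this section, we rescale an unstable pair to obtain a $\PT_0$ space, and carry its infinite-dimensionality back to the original space.
We use the following classical fact (see \cite[Section 1.10]{E}).

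\begin{proposition}\label{Alexandroff-prop}
Let $K$ be a compact metric space with $\dim K>k$.
Then there is $\eta>0$ such that every continuous map from $K$ to a metric space whose fibers have diameter less than $\eta$ has an image of dimension greater than $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{dimension-th}]
By Proposition \ref{easy-prop}, we only have to show that $\PT_\kappa$ implies $\CAT(\kappa)$.
For $\kappa\leq0$, this is contained in Theorem \ref{Xu-th}.
After rescaling, we may therefore assume that $\kappa=1$.

Suppose that $X$ is $\PT_1$ but not $\CAT(1)$.
By Theorem \ref{stable-th} and Lemma \ref{shorter-lemma}, $X$ contains arbitrarily short unstable pairs.
Starting from one that is short enough, and applying Lemma \ref{width-lemma} repeatedly, we obtain pairs $(a_n,b_n)$ whose distances $L_n=d(a_n,b_n)$ satisfy
\begin{equation*}
L_{n+1}\leq\tfrac34L_n,\qquad d(a_n,a_{n+1})\leq L_n .
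\end{equation*}
The sequence $(a_n)$ converges to a point $o\in X$.
Because $\sum_nL_n^{1/3}<\infty$, Lemma \ref{width-lemma} also provides $w>0$ with $W(a_n,b_n)>wL_n$ for every $n$.

Let $Y$ be an ultralimit of the pointed spaces $(X,d/L_n,a_n)$ (see \cite[Chapter I.5]{BH}).
The space $Y$ is complete and geodesic.
It is $\PT_0$, since $\sigma(L_nt)/L_n\to t$ uniformly for bounded $t$.
For each $n$, choose two points of $M_{L_n^2}(a_n,b_n)$ at distance at least $wL_n$.
They define two distinct midpoints of one pair of points in $Y$.
Thus $Y$ is not $\CAT(0)$.
By Theorem \ref{Xu-th} $(3)$, $Y$ contains an infinite-dimensional compact set $K$.

Fix a positive integer $k$, and let $\eta$ be as in Proposition \ref{Alexandroff-prop}.
Set $\eta'=\eta/20$.
Cover $K$ by open balls of radius $\eta'$ centered at $y_1,\ldots,y_N\in K$, and let $f:K\to\Delta_N$ be a partition of unity subordinate to this cover.
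By the definition of $Y$, there is a constant $R$ such that, for infinitely many $n$, we can find $x_1,\ldots,x_N\in X$ with
\begin{equation*}
d(a_n,x_i)\leq RL_n,\qquad\left|\frac{d(x_i,x_j)}{L_n}-d(y_i,y_j)\right|<\eta'
\end{equation*}
for all $i$ and $j$.
If such an $n$ is large enough, then Lemma \ref{simplex-lemma} applies to these points, and the image of the resulting map $\Phi$ lies within distance $1/k$ of $o$.

Let $y\in K$.
The points $x_j$ with $f_j(y)>0$ have mutual distances at most $3\eta'L_n$.
Hence $\Phi(f(y))$ lies within $6\eta'L_n$ of each of them.
Now suppose that $\Phi(f(y))=\Phi(f(y'))$, and choose $i$ and $j$ with $f_i(y)>0$ and $f_j(y')>0$.
Then $d(x_i,x_j)\leq12\eta'L_n$, and so $d(y,y')\leq15\eta'<\eta$.
By Proposition \ref{Alexandroff-prop}, the compact set $K_k=\Phi(f(K))$ has dimension greater than $k$.

The set $\{o\}\cup\bigcup_kK_k$ is therefore a compact infinite-dimensional subset of $X$.
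This contradicts the hypothesis, and thus $X$ is $\CAT(1)$.
\end{proof}

\end{document}
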